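\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\La}{\mathbb{L}_a}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dB}{\,d\overleftarrow{B}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of the rate of an implicit scheme for BDSDEs]{A short proof of the rate of convergence of an implicit scheme for backward doubly stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

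\begin{abstract}
In this paper, we give a short proof of the $L^p$ error estimate of Hu, Nualart and Song for an implicit scheme for backward doubly stochastic differential equations. The exponential representation of linear equations, which is the main step of their argument, is not needed. We use one contraction estimate, valid in both continuous and discrete time, and one differentiation lemma, applied twice. We also state a qualitative condition on the generator which the original proof uses tacitly, and we show that the theorem is false without it.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and consider two independent one-dimensional Brownian motions $W$ and $B$. Write $\F^W_t$ and $\F^B_{s,t}$ for the completed $\sigma$-fields generated by $W$ on $[0,t]$ and by the increments of $B$ on $[s,t]$, and put $\F_t=\F^W_t\vee\F^B_{t,T}$. We are concerned with the time discretization of the backward doubly stochastic differential equation (BDSDE)
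\begin{equation}\label{bdsde}
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr+\int_t^Tg(Y_r)\dB_r-\int_t^TZ_r\,dW_r,\qquad 0\le t\le T,
\end{equation}
in which the generator $f$ is random and the integral against $B$ is a backward It\^o integral. Such equations go back to Pardoux and Peng \cite{PP94}.

When $g=0$, Zhang \cite{Zh} and Bouchard and Touzi \cite{BT} showed that the error of an Euler scheme is governed by the regularity of $Z$ in time. For BDSDEs coupled with a forward diffusion, $L^2$ estimates of this kind were obtained in \cite{Ab,Am,BBMM,BM}. Hu, Nualart and Song replaced the forward diffusion by bounds on two Malliavin derivatives of the data, first for $g=0$ in \cite{HNS11} and then for \eqref{bdsde} in \cite{HNS}. Their approach has recently been adapted to Volterra equations in \cite{DD}.

The main theorem of \cite{HNS} (Theorem 3.9; we always refer to the arXiv version) states that an implicit scheme modeled on \cite{BBMM} converges in $L^p$ with rate $1/2$. Its proof represents the solution of a linear BDSDE through an exponential to which It\^o's formula does not apply. The representation is established by a long analysis of Riemann sums, and is then combined with the arguments of \cite{HNS11} to show that $Z$ is H\"older continuous. We know of no other proof of the theorem.

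Our proof avoids this representation. One has $Z_t=U^t_t$, where $(U^\theta,V^\theta)$ solves the equation obtained by applying $D_\theta$ to \eqref{bdsde}. The same fact, applied to this new equation, bounds $V^\theta_t$ in $L^p$. The H\"older continuity of $U^\theta$, and then of $Z$, follows at once. Moreover, a single contraction estimate gives existence, the moment bounds, the bounds on the derivatives and the stability of the scheme. No result of \cite{HNS11} or \cite{HNS} is used.

Several of the ideas are borrowed. Differentiating the Picard iterates to obtain $Z_t=D_tY_t$ is the method of \cite{PP92,PP94,EPQ}. Imkeller and dos Reis \cite{IDR} derived the H\"older continuity of $Z$ from second Malliavin derivatives for Markovian equations with $g=0$, and theirs is the closest earlier argument to our Section~\ref{s5}. The use of the Doob and Burkholder--Davis--Gundy inequalities on short intervals, and of the dual Doob inequality for the scheme, follows \cite{HNS}. We combine it with the classical exponentially weighted norm of Bielecki.

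The conclusion, the exponents and the quantitative hypotheses below are those of \cite{HNS}. There is one difference in the statement. In \cite{HNS} the Malliavin derivatives of $f$ are controlled only along the solution, whereas the proof also uses the chain rule for random fields and a bound along the Picard iterates. We record these requirements as Assumption (B). It holds trivially for deterministic $f$ and does not enter the constants. It cannot simply be omitted, since Proposition~\ref{pB} gives a counterexample to the statement as printed in \cite{HNS}.

Section~\ref{s2} fixes the notation and Section~\ref{s3} states the results. Sections~\ref{s4} to \ref{s6} contain the whole proof of the rate of convergence. Section~\ref{s7}, which is not needed for that proof, deals with Assumption (B).

\section{Notation and preliminaries}\label{s2}

\subsection{Backward and forward It\^o integrals}
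Let $\G_t=\F^W_t\vee\F^B_{0,T}$ and $\E_t=\E(\,\cdot\,|\G_t)$. The forward integral is an It\^o integral for the filtration $\G$. The backward integral is an It\^o integral in reversed time for the family $\F^W_T\vee\F^B_{t,T}$. The Burkholder--Davis--Gundy (BDG) inequalities apply to both.

For $m\ge2$, let $\|\cdot\|_m$ be the norm of $L^m(\Omega)$. For a jointly measurable process $v$ put
\[
\|v\|_{I^m}=\Big\|\int_0^T|v_t|\,dt\Big\|_m,\quad
\|v\|_{H^m}=\Big\|\Big(\int_0^T|v_t|^2dt\Big)^{1/2}\Big\|_m,\quad
\|v\|_{S^m}=\big\|\esssup_t|v_t|\big\|_m .
\]
The spaces $I^m$, $H^m$ and $S^m$ consist of the $\F$-adapted processes of finite norm, those of $S^m$ being continuous. By Minkowski's inequality,
\begin{equation}\label{mink}
\|v\one_{(s,t]}\|_{H^m}\le (t-s)^{1/2}\esssup_r\|v_r\|_m .
\end{equation}

Given $\eta\in L^2(\F_T)$, $a\in I^2$ and $b\in H^2$, there is a unique $(U,V)\in S^2\times H^2$ such that
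\begin{equation}\label{basic}
U_t=\eta+\int_t^Ta_r\,dr+\int_t^Tb_r\dB_r-\int_t^TV_r\,dW_r .
\end{equation}
This is the martingale representation step of \cite[Section 1]{PP94}; it is stated there for $a\in H^2$ and extends by truncating $a$. By the Cauchy--Schwarz and BDG inequalities and \eqref{mink},
\begin{equation}\label{incr}
\|U_t-U_s\|_m\le c_m|t-s|^{1/2}\Big(\|a\|_{H^m}+\|b\|_{S^m}+\esssup_r\|V_r\|_m\Big).
\end{equation}

\subsection{Malliavin calculus with respect to $W$}
Let $\mathbf H=L^2([0,T])$ and $W(h)=\int_0^Th\,dW$. We denote by $D$ the Malliavin derivative in $W$, with $B$ treated as a parameter, and by $\D^{k,m}$ the associated Sobolev spaces \cite{N}. The space $\La^{1,m}$ consists of the $v\in H^m$ such that $v_t\in\D^{1,m}$ for a.e.\ $t$ and $t\mapsto\|Dv_t\|_{\mathbf H}$ belongs to $H^m$. Derivatives of adapted processes are taken adapted, with $D_\theta v_t=0$ for $t<\theta$. We use three standard rules.
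\begin{itemize}
\item[(D1)] If a sequence is bounded in $\La^{1,2}$ and converges in $H^2$, then its limit is in $\La^{1,2}$ \cite[Lemma 1.2.3]{N}.
\item[(D2)] The operator $\E_t$ is a contraction of $\D^{1,2}$. If $V\in H^2$ and $\int_0^TV\,dW\in\D^{1,2}$, then $V\in\La^{1,2}$ and $D_\theta\int_t^TV\,dW=V_\theta\one_{\{\theta>t\}}+\int_t^TD_\theta V\,dW$ \cite[Proposition 1.2.8 and Lemma 1.3.4]{N}.
\item[(D3)] Let $a\in I^2$ and $b\in H^2$ satisfy $a_r,b_r\in\D^{1,1}$ for a.e.\ $r$ and $\int_0^T(\|D_\theta a\|_{I^2}^2+\|D_\theta b\|_{H^2}^2)\,d\theta<\infty$. Then $b\in\La^{1,2}$, the variables $\int_t^Ta_r\,dr$ and $\int_t^Tb_r\dB_r$ belong to $\D^{1,2}$, and $D$ passes under both integrals.
\end{itemize}
For (D3), recall that a square integrable variable is in $\D^{1,2}$ as soon as it satisfies the integration by parts formula with a square integrable derivative (\cite{Su}; see also \cite[Section 4]{MPR}). This applies to $b_r$ and, by Fubini's theorem, to $\int_t^Ta_r\,dr$. For the backward integral, approximate $b$ by step processes.

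For a random field $\phi(t,x)$ of class $C^1$ in $x$, the symbol $D_\theta\phi(t,X_t)$ denotes the derivative taken at fixed $x$ and then evaluated at $x=X_t$. We say that $\phi$ \emph{obeys the chain rule along $X$} if the following implication holds: when $X\in\La^{1,2}$, for a.e.\ $t$ we have $\phi(t,X_t)\in\D^{1,1}$ and
\[
D_\theta[\phi(t,X_t)]=D_\theta\phi(t,X_t)+\nabla\phi(t,X_t)\cdot D_\theta X_t .
\]
This does not presuppose that $X$ is differentiable.

\section{Main results}\label{s3}

\subsection{Estimates on the solutions of BDSDEs}
Let $\TT$ be either an interval $[\theta,T]$ or the set of points of a partition $\pi$ of $[0,T]$, with mesh $|\pi|$. We consider pairs $X=(U,V)$ in which $U$ is indexed by $\TT$, and is continuous if $\TT$ is an interval. Put
\[
N_s(X)=\Big\|\sup_{t\in\TT,\,t\ge s}|U_t|\Big\|_m+\|V\one_{(s,T]}\|_{H^m},\qquad
N(X)=\sup_{s\in\TT}e^{\lambda s}N_s(X).
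\]
The norms $N$ and $N_{\min\TT}$ differ at most by the factor $e^{\lambda T}$.

\begin{theorem}\label{t1}
For $m\ge2$ and $\Lambda>0$ there are positive constants $\lambda,\delta,C$, depending only on $m,\Lambda,T$, with the following property. Let $\TT$ be an interval or a partition with $|\pi|\le\delta$. Let $X=(U,V)$ be $\G$-adapted, with $\|V\|_{H^2}<\infty$ and
\begin{equation}\label{eqR}
U_t=R_t+\int_t^Ta_r\,dr+\int_t^Tb_r\dB_r-\int_t^TV_r\,dW_r,\qquad t\in\TT,
\end{equation}
where $R$ need not be adapted. If a pair $X'$ satisfies
\begin{equation}\label{dom}
\|a\one_{(s,T]}\|_{H^m}+\|b\one_{(s,T]}\|_{S^m}\le\Lambda N_s(X')\qquad\text{for all }s\in\TT,
\end{equation}
then, with $R^*=\sup_{t\in\TT}|R_t|$,
\[
N(X)\le C\|R^*\|_m+\tfrac12N(X').
\]
\end{theorem}

From now on $x=(y,z)$ and $X=(Y,Z)$. In the next statement we allow $g=g(t,y)$ to be random. The Picard iterates $X^k=(Y^k,Z^k)$ start from $X^0=0$, and $X^{k+1}$ solves \eqref{basic} with $\eta=\xi$, $a=f(\cdot,X^k)$ and $b=g(\cdot,Y^k)$.

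\begin{corollary}\label{c1}
Let $\xi$ be $\F_T$-measurable, and let $f$ and $g$ be jointly measurable, $\F$-adapted and uniformly Lipschitz in the space variables. Suppose that, for some $m\ge2$,
\[
M_0:=\|\xi\|_m+\|f(\cdot,0)\|_{I^m}+\|g(\cdot,0)\|_{H^m}<\infty .
\]
Then \eqref{bdsde} has a unique solution $X=X^\infty$ in $S^2\times H^2$, the iterates converge to it in $S^m\times H^m$, and
\[
\|Y^k\|_{S^m}+\|Z^k\|_{H^m}\le CM_0,\qquad 0\le k\le\infty .
\]
Here $C$ depends only on $m$, $T$ and the Lipschitz constants. The same holds on every interval $[\theta,T]$.
\end{corollary}

\subsection{The path regularity of the solution}
The following is Assumption (A) of \cite{HNS}, in our notation. The variable $\xi$ is $\F_T$-measurable, $f$ is jointly measurable and $\F$-adapted, and $g$ is deterministic.

\medskip
\noindent\textbf{Assumption (A).} We have $2\le p<q/2$, and there is a constant $M$ such that the following hold for all $\theta,\theta',u\in[0,T]$.
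\begin{itemize}
\item[(i)] $\xi\in\D^{2,q}$, $\ \|D_\theta\xi\|_q+\|D_uD_\theta\xi\|_q\le M$ and $\|D_\theta\xi-D_{\theta'}\xi\|_p\le M|\theta-\theta'|^{1/2}$.
\item[(ii)] $f$ is $C^2$ in $x$, $\nabla f$ and $\nabla^2f$ are uniformly bounded, and $f(\cdot,0)\in H^q$.
\item[(iii)] $g$ is $C^2$, and $g'$ and $g''$ are bounded.
\item[(iv)] For each $x$, the processes $f(\cdot,x)$, $\nabla f(\cdot,x)$ and $D_\theta f(\cdot,x)$ are in $\La^{1,q}$. The field $D_\theta f$ is $C^1$ in $x$. Along the solution $X$,
\begin{gather*}
\|D_\theta f(\cdot,X)\|_{H^q}+\|D_\theta\nabla f(\cdot,X)\|_{H^q}+\|D_uD_\theta f(\cdot,X)\|_{H^q}\le M,\\
\big\|\big(D_\theta f(\cdot,X)-D_{\theta'}f(\cdot,X)\big)\one_{(\theta\vee\theta',T]}\big\|_{H^p}\le M|\theta-\theta'|^{1/2}.
\end{gather*}
\end{itemize}

\noindent\textbf{Assumption (B).}
\begin{itemize}
\item[(B1)] The field $f$ obeys the chain rule along each $X^k$, $k\le\infty$. The fields $\nabla f$ and $D_\theta f$ obey it along $X$, and $\nabla D_\theta f(t,X_t)=D_\theta\nabla f(t,X_t)$ a.e.
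\item[(B2)] $\sup_k\int_0^T\|D_\theta f(\cdot,X^k)\|_{I^2}^2\,d\theta<\infty$.
\end{itemize}

Both parts are used in \cite[Section 6]{HNS}. The rules in (B1) are applied there, directly or through \cite{HNS11}, whenever a composite coefficient is differentiated. Condition (B2) is needed where the argument of \cite[Proposition 5.3]{EPQ} is invoked to pass to the limit in the iteration. In \cite{EPQ} it follows from a Lipschitz condition on $Df$ which is absent from (A).

\begin{theorem}\label{t2}
Under Assumptions (A) and (B), there are a constant $C$ and an adapted version of $Z$ such that
\[
\|Y_t-Y_s\|_p+\|Z_t-Z_s\|_p\le C|t-s|^{1/2},\qquad s,t\in[0,T].
\]
\end{theorem}

\subsection{The implicit scheme}
Let $\pi=\{0=t_0<\dots<t_n=T\}$ satisfy $L|\pi|<1$, where $L$ is the Lipschitz constant of $f$. Let $\Delta_i$, $\Delta W_i$ and $\Delta B_i$ be the increments of $t$, $W$ and $B$ over $[t_i,t_{i+1}]$. The scheme starts from $Y^\pi_{t_n}=\xi^\pi\in L^p(\F_T)$. For $i=n-1,\dots,0$, put $\Theta_i=Y^\pi_{t_{i+1}}+g(Y^\pi_{t_{i+1}})\Delta B_i$ and
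\begin{equation}\label{scheme}
Z^\pi_{t_i}=\frac1{\Delta_i}\E(\Theta_i\Delta W_i\,|\,\F_{t_i}),\qquad
Y^\pi_{t_i}=\E(\Theta_i\,|\,\F_{t_i})+f(t_i,Y^\pi_{t_i},Z^\pi_{t_i})\Delta_i .
\end{equation}
The second equation has a unique solution because $L\Delta_i<1$. The process $Z^{1,\pi}$ is defined by the martingale representations
\begin{equation}\label{Z1}
\Theta_i=\E(\Theta_i\,|\,\F_{t_i})+\int_{t_i}^{t_{i+1}}Z^{1,\pi}_r\,dW_r .
\end{equation}
We can now state the theorem of Hu, Nualart and Song.

\begin{theorem}\label{t3}
Let Assumptions (A) and (B) hold, and suppose that for all $s,t,x$,
\begin{equation}\label{time}
|f(t,x)-f(s,x)|\le L_1|t-s|^{1/2}\quad\text{a.s.}
\end{equation}
Then there are $K,\delta>0$, independent of $\pi$ and $\xi^\pi$, such that $|\pi|<\delta$ implies
\begin{equation}\label{rate}
\E\max_{0\le i\le n}|Y_{t_i}-Y^\pi_{t_i}|^p+\E\Big(\int_0^T|Z_r-Z^{1,\pi}_r|^2dr\Big)^{p/2}
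\le K\big(\E|\xi-\xi^\pi|^p+|\pi|^{p/2}\big).
\end{equation}
\end{theorem}

\subsection{The role of Assumption (B)}

\begin{proposition}\label{pB}
\begin{itemize}
\item[(a)] Let (A) hold. Suppose that, for each of the fields $\phi=f,\partial_yf,\partial_zf,D_\theta f$, the map $x\mapsto D\phi(t,x)\in\mathbf H$ is continuous and there is $\Gamma\in H^4$, depending on $\phi$, such that
\[
|\nabla\phi(t,x)|\le\Gamma_t,\qquad\|D\phi(t,x)\|_{\mathbf H}\le\Gamma_t(1+|x|).
\]
Then (B) holds.
\item[(b)] There are data with $\xi=\xi^\pi=0$ and $g=0$ which satisfy (A), (B1) and \eqref{time}, and for which \eqref{rate} fails for every choice of $K$ and $\delta$.
\end{itemize}
\end{proposition}

\section{Proofs of Theorem \ref{t1} and Corollary \ref{c1}}\label{s4}

\begin{proof}[Proof of Theorem \ref{t1}]
Here $c$ denotes constants depending only on $m$. We may assume that $\|R^*\|_m$ and $N(X')$ are finite. Let $A_t$ be the sum of the first three terms on the right of \eqref{eqR}. Fix $s\in\TT$ and put $A^*_s=\sup_{t\in\TT,\,t\ge s}|A_t|$. For $t\ge s$ in $\TT$,
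\[
|U_t|=|\E_tA_t|\le\E_tA^*_s,\qquad\text{and}\qquad\int_s^TV_r\,dW_r=A_s-U_s .
\]
The Doob and BDG inequalities therefore give
\[
N_s(X)\le c\|A_s^*\|_m\le c\big(\|R^*\|_m+\|a\one_{(s,T]}\|_{I^m}+\|b\one_{(s,T]}\|_{H^m}\big).
\]
Let $s'$ be the first point of $\TT$ with $s'\ge(s+\delta)\wedge T$, so that $s'-s\le2\delta$. Split $(s,T]$ at $s'$. By H\"older's inequality in time and \eqref{dom},
\[
N_s(X)\le c\|R^*\|_m+c\Lambda\big(\sqrt{2\delta}\,N_s(X')+\sqrt{T-s'}\,N_{s'}(X')\big).
\]
Either $s'=T$ or $s'\ge s+\delta$. Multiplying by $e^{\lambda s}$ and taking the supremum, we get
\[
N(X)\le ce^{\lambda T}\|R^*\|_m+c\Lambda\big(\sqrt{2\delta}+\sqrt T\,e^{-\lambda\delta}\big)N(X').
\]
It remains to choose $\delta$ small and then $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Theorem \ref{t1} with $R_t=\xi+\int_t^Tf(r,0)\,dr+\int_t^Tg(r,0)\dB_r$ gives $N(X^{k+1})\le CM_0+\frac12N(X^k)$. Applied to differences, with $R=0$, it shows that the Picard map is a contraction of $S^m\times H^m$ for the norm $N$. Banach's theorem gives the result, uniqueness coming from the case $m=2$.
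\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

We state the differentiation lemma with a random $g$ and with the norm $I^m$ on the drift, so that it also applies to the differentiated equation.

\begin{lemma}\label{ldiff}
In the setting of Corollary \ref{c1}, let $\xi\in\D^{1,2}$. Let $f$ and $g$ be $C^1$ in the space variables and obey the chain rule along each $X^k$, $k\le\infty$. Put
\[
M^k_m(\theta)=\|D_\theta\xi\|_m+\|D_\theta f(\cdot,X^k)\|_{I^m}+\|D_\theta g(\cdot,Y^k)\|_{H^m},
\]
and assume that $\sup_{k\le\infty}\int_0^TM^k_2(\theta)^2d\theta<\infty$. Then $X\in\La^{1,2}$ and, for a.e.\ $\theta$, a version of $D_\theta X$ is the solution on $[\theta,T]$ of
\begin{equation}\label{deq}
\begin{split}
D_\theta Y_t={}&D_\theta\xi+\int_t^T\big[\nabla f(r,X_r)\cdot D_\theta X_r+D_\theta f(r,X_r)\big]dr\\
&+\int_t^T\big[\partial_yg(r,Y_r)D_\theta Y_r+D_\theta g(r,Y_r)\big]\dB_r-\int_t^TD_\theta Z_r\,dW_r .
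\end{split}
\end{equation}
Moreover, for a.e.\ $\theta$ and every $m\ge2$,
\begin{equation}\label{Zbound}
Z_\theta=D_\theta Y_\theta\qquad\text{and}\qquad\|Z_\theta\|_m\le CM^\infty_m(\theta),
\end{equation}
with $C$ as in Corollary \ref{c1}.
\end{lemma}

\begin{proof}
First consider \eqref{basic} with $\eta\in\D^{1,2}$ and with $a,b$ as in (D3). The variables $A_t=\eta+\int_t^Ta_r\,dr+\int_t^Tb_r\dB_r$ are bounded in $\D^{1,2}$. Since $U_t=\E_tA_t$ and $\int_0^TV\,dW=A_0-U_0$, rule (D2) gives $U,V\in\La^{1,2}$ and
\begin{equation}\label{dbasic}
D_\theta U_t+V_\theta\one_{\{\theta>t\}}=D_\theta\eta+\int_t^TD_\theta a_r\,dr+\int_t^TD_\theta b_r\dB_r-\int_t^TD_\theta V_r\,dW_r .
\end{equation}
The right side is continuous in $t$, and we take it as the version of $D_\theta U_t$ on $[\theta,T]$. It is constant on $[0,\theta]$, where the integrands vanish, and it equals $V_\theta$ at $t=0$. Hence $V_\theta=D_\theta U_\theta$ for a.e.\ $\theta$.

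If $X^k\in\La^{1,2}$, the chain rule shows that this applies to $a=f(\cdot,X^k)$ and $b=g(\cdot,Y^k)$. By induction, every iterate is in $\La^{1,2}$. Apply Theorem \ref{t1} to \eqref{dbasic} on $[\theta,T]$, with $m=2$ and $X'=D_\theta X^k$, placing the terms in $D_\theta\xi$, $D_\theta f$ and $D_\theta g$ in $R$. We obtain
\[
N(D_\theta X^{k+1})\le CM^k_2(\theta)+\tfrac12N(D_\theta X^k).
\]
Taking norms in $L^2(d\theta)$ shows that the iterates are bounded in $\La^{1,2}$. Thus $X\in\La^{1,2}$ by (D1). The first paragraph now applies to $X$ itself and gives \eqref{deq} and $Z_\theta=D_\theta Y_\theta$. The bound in \eqref{Zbound} is Corollary \ref{c1} for the linear equation \eqref{deq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The constants $C$ below do not depend on $\theta,\theta',u,s,t,k$.

\smallskip
\noindent\emph{Step 1: the first derivative.}
Put $\kappa_t=\nabla f(t,X_t)$, $\gamma_t=g'(Y_t)$ and $F^\theta_t=D_\theta f(t,X_t)$. The processes $\kappa$ and $\gamma$ are bounded. For every $\theta$, let $\Xi^\theta=(U^\theta,V^\theta)$ be the solution on the whole of $[0,T]$ of
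\begin{equation}\label{lin}
U^\theta_t=D_\theta\xi+\int_t^T(\kappa_r\cdot\Xi^\theta_r+F^\theta_r)\,dr+\int_t^T\gamma_rU^\theta_r\dB_r-\int_t^TV^\theta_r\,dW_r .
\end{equation}
Let $\Xi^{\theta,k}=(U^{\theta,k},V^{\theta,k})$ be its Picard iterates, with $\Xi^{\theta,\infty}=\Xi^\theta$. By (A) and Corollary \ref{c1},
\begin{equation}\label{qbound}
\|U^{\theta,k}\|_{S^q}+\|V^{\theta,k}\|_{H^q}\le C,\qquad k\le\infty,
\end{equation}
and, by linearity,
\begin{equation}\label{htheta}
\|U^\theta-U^{\theta'}\|_{S^p}\le C\big(\|D_\theta\xi-D_{\theta'}\xi\|_p+\|F^\theta-F^{\theta'}\|_{I^p}\big)\le C|\theta-\theta'|^{1/2}.
\end{equation}
For the last inequality, let $\theta<\theta'$. The interval $(\theta',T]$ is covered by (A)(iv). Before $\theta'$ the difference is $F^\theta\one_{[\theta,\theta')}$, whose $I^p$ norm is at most $(\theta'-\theta)^{1/2}\|F^\theta\|_{H^p}$.

By (A) and (B), Lemma \ref{ldiff} applies to \eqref{bdsde}. Uniqueness on $[\theta,T]$ gives
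\begin{equation}\label{ident}
D_\theta X=\Xi^\theta\one_{[\theta,T]}\qquad\text{and}\qquad Z_\theta=U^\theta_\theta\qquad\text{for a.e. }\theta .
\end{equation}

\smallskip
\noindent\emph{Step 2: the second derivative.}
By the chain rule,
\begin{align*}
D_u\kappa&=D_u\nabla f(\cdot,X)+\nabla^2f(\cdot,X)D_uX,\qquad D_u\gamma=g''(Y)D_uY,\\
D_uF^\theta&=D_uD_\theta f(\cdot,X)+D_\theta\nabla f(\cdot,X)\cdot D_uX .
\end{align*}
Since $2p\le q$, we have $\|vw\|_{I^p}\le\|v\|_{H^q}\|w\|_{H^q}$ and $\|vw\|_{H^p}\le\|v\|_{H^q}\|w\|_{S^q}$. Hence (A), \eqref{qbound} and \eqref{ident} give, for a.e.\ $(\theta,u)$,
\[
\|D_u\kappa\|_{H^q}+\|D_u\gamma\|_{H^q}+\|D_uF^\theta\|_{I^p}\le C .
\]
In particular $\kappa,\gamma\in\La^{1,2}$, by (D3).

We now apply Lemma \ref{ldiff} to \eqref{lin}. Its terminal value is in $\D^{1,2}$ for a.e.\ $\theta$. Its coefficients $\kappa_t\cdot x+F^\theta_t$ and $\gamma_ty$ obey the chain rule, which for them is just the product rule for two elements of $\D^{1,2}$. By \eqref{qbound}, the quantity $M^k_p(u)$ for this equation satisfies
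\[
\|D_uD_\theta\xi\|_p+\|D_u\kappa\cdot\Xi^{\theta,k}+D_uF^\theta\|_{I^p}+\|U^{\theta,k}D_u\gamma\|_{H^p}\le C,\qquad k\le\infty .
\]
So the lemma applies, and \eqref{Zbound} gives $\esssup_u\|V^\theta_u\|_p\le C$ for a.e.\ $\theta$.

\smallskip
\noindent\emph{Step 3: conclusion.}
By Step 2, \eqref{qbound} and \eqref{incr}, we have $\|U^\theta_t-U^\theta_s\|_p\le C|t-s|^{1/2}$ for a.e.\ $\theta$, and then for every $\theta$ by \eqref{htheta}. In view of \eqref{ident} we may take $Z_t=U^t_t$ for all $t$. Then
\[
\|Z_t-Z_s\|_p\le\|U^t_t-U^s_t\|_p+\|U^s_t-U^s_s\|_p\le C|t-s|^{1/2}.
\]
Finally, $\sup_t\|Z_t\|_p\le C$ by \eqref{qbound}, so \eqref{incr} and Corollary \ref{c1} give the estimate for $Y$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s6}

For $r\in(t_i,t_{i+1}]$ put
\[
\underline r=t_i,\qquad\overline r=t_{i+1},\qquad(Pv)_r=\frac1{\Delta_i}\E_{t_i}\int_{t_i}^{t_{i+1}}v_s\,ds .
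\]

\begin{lemma}\label{lP}
We have $\|Pv\|_{H^p}\le\sqrt{p/2}\,\|v\|_{H^p}$.
\end{lemma}

\begin{proof}
Let $\zeta_i=\int_{t_i}^{t_{i+1}}v_s^2\,ds$. By Jensen's inequality, $\int_0^T(Pv)_r^2\,dr\le\sum_i\E_{t_i}\zeta_i$. If $G\ge0$ has norm one in the dual of $L^{p/2}(\Omega)$, Doob's inequality gives
\[
\E\Big(G\sum_i\E_{t_i}\zeta_i\Big)\le\E\Big(\max_j\E_{t_j}G\,\sum_i\zeta_i\Big)\le\frac p2\Big\|\sum_i\zeta_i\Big\|_{p/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By (A)(ii) and \eqref{time}, $f(t,0)\in L^p$ for every $t$. Also, $\Delta B_i$ is independent of $\F_{t_{i+1}}$. Backward induction therefore shows that $\Theta_i$, $Z^\pi_{t_i}$ and $Y^\pi_{t_i}$ are in $L^p$, and hence that $\|Z^{1,\pi}\|_{H^p}<\infty$.

Since $\F^B_{0,t_i}$ is independent of $\F^W_T\vee\F^B_{t_i,T}$, the conditional expectations in \eqref{scheme} and \eqref{Z1} may be replaced by $\E_{t_i}$. The It\^o isometry then gives $Z^\pi_{\underline r}=(PZ^{1,\pi})_r$. Summing the steps of the scheme, we get for $t\in\pi$
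\[
Y^\pi_t=\xi^\pi+\int_t^Tf\big(\underline r,Y^\pi_{\underline r},(PZ^{1,\pi})_r\big)dr+\int_t^Tg(Y^\pi_{\overline r})\dB_r-\int_t^TZ^{1,\pi}_r\,dW_r .
\]
Thus the error $(U,V)=(Y-Y^\pi,Z-Z^{1,\pi})$ satisfies \eqref{eqR} on $\TT=\pi$ with
\begin{align*}
a_r&=f\big(\underline r,Y_{\underline r},(PZ)_r\big)-f\big(\underline r,Y^\pi_{\underline r},(PZ^{1,\pi})_r\big),\qquad
b_r=g(Y_{\overline r})-g(Y^\pi_{\overline r}),\\
R_t&=\xi-\xi^\pi+\int_t^T\big[f(r,Y_r,Z_r)-f\big(\underline r,Y_{\underline r},(PZ)_r\big)\big]dr+\int_t^T\big[g(Y_r)-g(Y_{\overline r})\big]\dB_r .
\end{align*}
We have $|a_r|\le C(|U_{\underline r}|+|(PV)_r|)$ and $|b_r|\le C|U_{\overline r}|$. For $s\in\pi$, the operator $P$ commutes with multiplication by $\one_{(s,T]}$. By Lemma \ref{lP}, condition \eqref{dom} holds with $m=p$, $X'=(U,V)$ and a constant $\Lambda$ independent of $\pi$. As $N(U,V)$ is finite, Theorem \ref{t1} gives
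\[
N(U,V)\le C\|R^*\|_p\qquad\text{whenever }|\pi|\le\delta .
\]

It remains to bound $R^*$. The operator $P$ fixes the process $r\mapsto Z_{\underline r}$, so Lemma \ref{lP} gives $\|Z-PZ\|_{H^p}\le C\|Z-Z_{\underline{\,\cdot\,}}\|_{H^p}$. By \eqref{time}, the Lipschitz conditions and the BDG inequality,
\[
\|R^*\|_p\le\|\xi-\xi^\pi\|_p+C\big(|\pi|^{1/2}+\|Y-Y_{\underline{\,\cdot\,}}\|_{H^p}+\|Y-Y_{\overline{\,\cdot\,}}\|_{H^p}+\|Z-Z_{\underline{\,\cdot\,}}\|_{H^p}\big).
\]
The last three norms are at most $C|\pi|^{1/2}$, by Theorem \ref{t2} and \eqref{mink}. This proves \eqref{rate}.
\end{proof}

\section{Proof of Proposition \ref{pB}}\label{s7}

\begin{proof}[Proof of part (a)]
This is the usual mollification argument; see \cite{GS} for related chain rules. Let $\tilde X\in\La^{1,2}$, and fix $t$ outside a null set. Let $\varrho_j$ be a smooth approximate identity on $\R^2$ supported in the unit ball. Put $\phi_j(x)=\chi(x/j)\phi(t,x)$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ near $0$. The variable $G_j=\int\phi_j(x)\varrho_j(\tilde X_t-x)\,dx$ is in $\D^{1,1}$, and an integration by parts in $x$ gives
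\[
DG_j=\int\big[D\phi_j(x)+\nabla\phi_j(x)\cdot D\tilde X_t\big]\varrho_j(\tilde X_t-x)\,dx .
\]
Its norm in $\mathbf H$ is dominated by a multiple of the integrable variable
\[
\Gamma_t(1+|\tilde X_t|)+\big(|\phi(t,0)|+\Gamma_t\big)\|D\tilde X_t\|_{\mathbf H}.
\]
Letting $j\to\infty$ gives the chain rule, since $D$ is closed. The identity $\nabla Df=D\nabla f$ follows by applying $D$ to $f(t,x+e)-f(t,x)=\int_0^1\nabla f(t,x+ve)\cdot e\,dv$ and using the continuity in $x$. Finally, by the Minkowski and H\"older inequalities,
\[
\Big(\int_0^T\|D_\theta f(\cdot,X^k)\|^2_{I^2}\,d\theta\Big)^{1/2}\le\|\Gamma\|_{H^4}\big\|1+|X^k|\big\|_{H^4}.
\]
This is bounded in $k$ by Corollary \ref{c1}, because $q>4$.
\end{proof}

\begin{proof}[Proof of part (b)]
We construct a generator whose Malliavin derivatives vanish along the solution, although the solution depends on a Wiener integral with an irregular integrand.

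\smallskip
\noindent\emph{Step 1: an ordinary differential equation with a parameter.}
Let $J_k=(2^{-k-1},2^{-k})$ for $k\ge0$. We construct smooth functions $\Phi_k(\tau,s,y)$, periodic in $s$ and supported in $J_k\times\R\times J_k$, with
\begin{equation}\label{C2}
\sup_s\|\Phi_k(\cdot,s,\cdot)\|_{C^2}\le2^{1-k}.
\end{equation}
With $\Phi=\sum_k\Phi_k$, the solution of
\[
\partial_\tau y(\tau,s)=1+\Phi\big(\tau,s,y(\tau,s)\big),\qquad y(0,s)=0,
\]
will have the following two properties.
\begin{itemize}
\item[(P1)] The bounded continuous function $\psi=y(1,\cdot)$ is not constant.
\item[(P2)] For every $(\tau,s)$, the function $\partial_s\Phi(\tau,\cdot,\cdot)$ vanishes near $(s,y(\tau,s))$.
\end{itemize}

Let $\beta_k$ be smooth and nondecreasing from $0$ to $1$, with $\beta_k'\in C_c^\infty(J_k)$. Let $\zeta_k\in C_c^\infty(J_k)$ take values in $[0,1]$ and equal $1$ near the support of $\beta_k'$. Choose $\varepsilon_k>0$ so small that
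\[
\varepsilon_{k+1}\le\varepsilon_k/20,\qquad\varepsilon_k\|\beta_k'\otimes\zeta_k\|_{C^2}\le2^{-k},
\]
and that $\zeta_k=1$ within distance $2\varepsilon_k$ of the support of $\beta_k'$.

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[\frac14,\infty)$. Fix smooth functions $\sigma^\pm$ such that $\sigma^\pm(s)-s$ has the period of the sine and $\sigma^\pm$ is locally constant on $\{\pm\sin s>-\frac12\}$. For positive integers $\nu_k$ to be chosen, put
\begin{gather*}
w_k(s)=\varepsilon_k\sin(\nu_ks),\qquad w_k^\pm(s)=w_k\big(\sigma^\pm(\nu_{k+1}s)/\nu_{k+1}\big),\\
Q_k(\tau,s,y)=\big(y-\tau-\beta_k(\tau)w_k^+(s)\big)/\varepsilon_{k+1},
\end{gather*}
and
\begin{equation}\label{Phi}
\Phi_k(\tau,s,y)=\beta_k'(\tau)\zeta_k(y)\Big[w_k^-(s)+\big(w_k^+(s)-w_k^-(s)\big)\chi(Q_k)\Big].
\end{equation}
The number $\eta_k=\max_\pm\|w_k^\pm-w_k\|_\infty$ tends to $0$ as $\nu_{k+1}\to\infty$ with $\nu_k$ fixed. The derivatives of $\chi(Q_k)$ in $(\tau,y)$ have bounds independent of the $\nu_j$. Starting from $\nu_0=1$, we can therefore choose the $\nu_{k+1}$ successively so that \eqref{C2} holds and $\eta_k\le\varepsilon_{k+1}/20$.

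The bracket in \eqref{Phi} is a convex combination of $w_k^+$ and $w_k^-$. It is thus bounded by $\varepsilon_k$ and lies within $\eta_k$ of $w_k$. The first fact gives $|y(\tau,s)-\tau|\le2\varepsilon_k$ for $\tau\le2^{-k}$, so that $\zeta_k(y(\tau,s))=1$ whenever $\beta_k'(\tau)\ne0$. Integrating the equation and using the second fact, we get for $\tau\in\overline{J_k}$
\[
\big|y(\tau,s)-\tau-\beta_k(\tau)w_k(s)-w_{k+1}(s)\big|\le\sum_{j\ge k}\eta_j+\sum_{j\ge k+2}\varepsilon_j\le\tfrac2{19}\,\varepsilon_{k+1}.
\]
For $k=0$ and $\tau=1$ this yields $|\psi(s)-1-\varepsilon_0\sin s|<\varepsilon_0/2$, which proves (P1).

For $\tau\in J_k$, the same estimate shows that $Q_k(\tau,s,y(\tau,s))$ differs from $S=\sin(\nu_{k+1}s)$ by at most $\frac2{19}+\frac1{20}<\frac14$. If $\pm S\ge\frac12$, the bracket in \eqref{Phi} equals $w_k^\pm$ near $(s,y(\tau,s))$, and $w_k^\pm$ is constant near $s$. If $|S|<\frac12$, both $w_k^+$ and $w_k^-$ are constant near $s$. In each case $\Phi_k(\tau,\cdot,\cdot)$ is locally independent of $s$. For $\tau\notin\bigcup_kJ_k$ we have $\Phi(\tau,\cdot,\cdot)=0$. This proves (P2).

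\smallskip
\noindent\emph{Step 2: the generator.}
Let $T=2$, $\xi=0$ and $g=0$. Let $h$ be a Borel function with $|h|=1$ on $[0,1]$ and $h=0$ on $(1,2]$. Put $\widetilde W_t=\int_0^th\,dW$ and
\[
f(t,y,z)=\sqrt{1+z^2}+\Phi(2-t,\widetilde W_1,y).
\]
The last term vanishes for $t\le1$, so $f$ is adapted. On $[1,2]$ the solution is $Y_t=y(2-t,\widetilde W_1)$, $Z_t=0$.

Conditions (A)(ii) and \eqref{time} follow from \eqref{C2}. For fixed $y$, and also for fixed $t$, at most one $\Phi_k$ contributes, and each $\Phi_k$ has bounded derivatives of all orders. This gives the differentiability required in (A)(iv), as well as (B1). By (P2), the fields $D_\theta f$, $D_\theta\nabla f$ and $D_uD_\theta f$ vanish along the solution. Thus (A) holds for every such $h$.

\smallskip
\noindent\emph{Step 3: the choice of $h$.}
On $[0,1]$, the process $\widetilde W$ is a Brownian motion with the same filtration as $W$. The pair $(Y,hZ)$ solves the equation driven by $\widetilde W$ with generator $\sqrt{1+z^2}$ and terminal value $\psi(\widetilde W_1)$. Hence the measure
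\[
\mu(A)=\E\int_A\big(\sqrt{1+Z_t^2}-1\big)dt,\qquad A\subset[0,1],
\]
does not depend on $h$. It has no atoms, and it is nonzero by (P1). We can therefore find disjoint dyadic intervals $A_j=[c_j,d_j)$, $j\ge1$, with $\mu(A_j)>0$. Choose uniform dyadic partitions $\pi_j$, containing $c_j$, $d_j$ and $1$, such that $j|\pi_j|^{1/2}\le\mu(A_j)$. On each cell of $\pi_j$ inside $A_j$, let $h=1$ on the first half and $h=-1$ on the second. Let $h=1$ elsewhere on $[0,1]$.

Run the scheme with $\pi=\pi_j$ and $\xi^\pi=0$. By backward induction, $Y^\pi_{t_i}$ is a function of $\widetilde W_{t_i}$. On a cell inside $A_j$, the increments of $W$ and $\widetilde W$ are jointly Gaussian and uncorrelated, hence independent. So $Z^\pi_{t_i}=0$ there, and
\[
\E(Y^\pi_{c_j}-Y^\pi_{d_j})=d_j-c_j,\qquad\text{whereas}\qquad\E(Y_{c_j}-Y_{d_j})=d_j-c_j+\mu(A_j).
\]
It follows that $\E\max_i|Y_{t_i}-Y^\pi_{t_i}|\ge\frac12\mu(A_j)\ge\frac j2|\pi_j|^{1/2}$. Since $|\pi_j|\to0$, this contradicts \eqref{rate} for large $j$.
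\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} O. Aboura, On the discretization of backward doubly stochastic differential equations, arXiv:0907.1406.

\bibitem{Am} A. Aman, A numerical scheme for backward doubly stochastic differential equations, \emph{Bernoulli} 19 (2013), 93--114.

\bibitem{BBMM} A. Bachouch, M. A. Ben Lasmar, A. Matoussi and M. Mnif, Euler time discretization of backward doubly SDEs and application to semilinear SPDEs, arXiv:1302.0440.

\bibitem{BM} A. Bachouch and A. Matoussi, Zhang $L^2$-regularity for the solutions of backward doubly stochastic differential equations under globally Lipschitz continuous assumptions, arXiv:1709.07627.

\bibitem{BT} B. Bouchard and N. Touzi, Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations, \emph{Stochastic Process. Appl.} 111 (2004), 175--206.

\bibitem{DD} P. Diaz-Lozano and G. Di Nunno, H\"older regularity for backward stochastic Volterra integral equations and applications to numerical schemes, arXiv:2607.04012.

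\bibitem{EPQ} N. El Karoui, S. Peng and M. C. Quenez, Backward stochastic differential equations in finance, \emph{Math. Finance} 7 (1997), 1--71.

\bibitem{GS} C. Geiss and A. Steinicke, Malliavin derivative of random functions and applications to L\'evy driven BSDEs, arXiv:1404.4477.

\bibitem{HNS11} Y. Hu, D. Nualart and X. Song, Malliavin calculus for backward stochastic differential equations and application to numerical solutions, \emph{Ann. Appl. Probab.} 21 (2011), 2379--2423.

\bibitem{HNS} Y. Hu, D. Nualart and X. Song, An implicit numerical scheme for a class of backward doubly stochastic differential equations, \emph{Stochastic Process. Appl.} 130 (2020), 3295--3324; arXiv:1702.00910.

\bibitem{IDR} P. Imkeller and G. dos Reis, Path regularity and explicit convergence rate for BSDE with truncated quadratic growth, \emph{Stochastic Process. Appl.} 120 (2010), 348--379.

\bibitem{MPR} T. Mastrolia, D. Possama\"i and A. R\'eveillac, On the Malliavin differentiability of BSDEs, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 464--492.

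\bibitem{N} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{PP92} E. Pardoux and S. Peng, Backward stochastic differential equations and quasilinear parabolic partial differential equations, in \emph{Lecture Notes in Control and Inform. Sci.} 176, Springer, 1992, 200--217.

\bibitem{PP94} E. Pardoux and S. Peng, Backward doubly stochastic differential equations and systems of quasilinear SPDEs, \emph{Probab. Theory Related Fields} 98 (1994), 209--227.

\bibitem{Su} H. Sugita, On a characterization of the Sobolev spaces over an abstract Wiener space, \emph{J. Math. Kyoto Univ.} 25 (1985), 717--725.

\bibitem{Zh} J. Zhang, A numerical scheme for BSDEs, \emph{Ann. Appl. Probab.} 14 (2004), 459--488.

\end{thebibliography}

\end{document}
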